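\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{as}{Assumption}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Exact Causal Meta-Analysis: Finite-Sample Confidence Intervals\\ for Any Number of Trials of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Causal meta-analysis estimates the effect of a treatment on a mixture of trial populations from $2\times2$ tables alone. Its confidence intervals rest on a central limit theorem for a fixed number of large trials, and they can fail when events are rare or trials are small. We prove a finite-sample replacement. For linear contrasts, one gamma quantile gives guaranteed coverage for every number of trials, all arm sizes, all risks and all prescribed weights. At level $95\%$ the half-width is at most $1.96$ standard errors plus $6.7$ times the largest weight of a single patient, however many trials there are. The formula adds two pseudo-events in total, and no formula of this kind can add fewer than one. At every parameter value, its one-sided accuracy is within a constant number of patients of that of any valid competitor. For risk ratios, odds ratios and other smooth contrasts we obtain guaranteed coverage together with the asymptotic length of the Wald interval, even when each arm has two patients. The proof uses an exact Stein identity whose kernel is the unbiased variance estimator.
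\end{abstract}

\section{Sparse evidence: where pooled inference is fragile}\label{sec:intro}

Trials are often pooled because none of them is informative enough alone. Arms may be small, and adverse events may be so rare that many tables contain zeros. Normal approximations are least reliable in precisely these situations \citep{bradburn}.

\citet{berenfeld} gave the analysis of such tables a causal target, namely the effect of treatment on a mixture of the trial populations. Their estimator averages each arm across trials and then applies the contrast of interest. Their main inferential result, Theorem~2 of that paper, is a central limit theorem with a consistent variance estimator. It concerns a fixed number $K$ of trials, fixed risks, and weights proportional to the trial sizes. The same estimator appears in the literature on post-stratification, where asymptotics with many strata \citep{qiu}, Berry--Esseen bounds \citep{tian} and mean squared error bounds \citep{zeng} are available. These results do not give an interval with guaranteed coverage.

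Intervals that are both valid in finite samples and asymptotically efficient are known for the mean of one bounded sample \citep{romano,austern}. Recently \citet{vt} proved the validity of Gaffke's test, which leads to particularly accurate intervals \citep{ming}. That theory concerns observations with a common mean, whereas trials have different risks; see \citet{bissias} on this distinction. Bounds that allow unequal means, such as those of \citet{maurer} and \citet{mattner}, count the spread between the means as variance. They therefore lose the benefit of stratification.

The closest proposals for weighted sums of counts come from epidemiology. \citet{fayfeuer} treat standardized Poisson rates with a gamma quantile and one pseudo-event of maximal weight, an idea that we borrow. \citet{bayer} apply it to weighted binomial data and assess coverage by simulation. The melded intervals of \citet{melded}, conjectured there to be valid, combine one Clopper--Pearson distribution per sample. In a meta-analysis this adds a pseudo-observation to every arm. Whatever their coverage, the resulting loss is of order $K/n$ with $n$ patients, which exceeds the standard error once $K\gg\sqrt n$.

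We show that guaranteed coverage costs only a bounded number of patients, whatever $K$ is (Section~\ref{sec:exact}), and that this cost cannot be substantially reduced (Section~\ref{sec:comparing}). We know of no earlier interval that is valid at every sample size and retains the Wald length with heterogeneous trials of bounded size.

\section{The standard approach: arm-based aggregation and Wald intervals}\label{sec:standard}

Trial $k\in[K]$ has $n_k(a)$ patients in arm $a\in\{0,1\}$, of whom $n_k(a,1)$ have the event. Put $n_k=n_k(0)+n_k(1)$ and $n=\sum_kn_k$. Let $H$ denote trial membership, $P_k$ the population of trial $k$, and $\psi_k(a)=\E[Y(a)\mid H=k]$ the counterfactual risk. On the population $P^*=\sum_k\alpha_kP_k$, the risks and their estimators are
\[
\psi(a)=\sum_{k}\alpha_k\psi_k(a),\qquad
\hat\psi(a)=\sum_k\alpha_k\hat\psi_k(a),\qquad
\hat\psi_k(a)=\frac{n_k(a,1)}{n_k(a)} .
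\]
Write $\psi=(\psi(1),\psi(0))$. For a contrast $\Phi$, the estimand is $\theta=\Phi(\psi)$ and the estimator is $\hat\theta=\Phi(\hat\psi)$.

\citet{berenfeld} sample patients i.i.d., take $\alpha_k=\PP(H=k)$, and estimate these weights by $n_k/n$. They show that $\sqrt n(\hat\theta-\theta)\to\mathcal N(0,\sigma_*^2)$. With $(\hat v_1,\hat v_0)=\nabla\Phi(\hat\psi)$, their estimator of $\sigma_*^2$ can be written
\begin{equation}\label{eq:wald}
\hat\sigma_*^2=\sum_{k,a}\hat v_a^2\,\frac{n_k^2\,\hat\psi_k(a)(1-\hat\psi_k(a))}{n\,n_k(a)}
+\sum_k\frac{n_k}{n}\Big(\sum_a\hat v_a(\hat\psi_k(a)-\hat\psi(a))\Big)^2 .
\end{equation}
The first term reflects the randomness of the outcomes and the second that of the trial sizes.

\begin{ex}
The Wald interval based on \eqref{eq:wald} can fail in two ways, already for the risk difference. First, let the control risks be zero and the treated risks tend to zero. With probability tending to one there is no event, and the interval is $\{0\}$. Its worst-case coverage is thus zero at every sample size. Second, take $K\to\infty$ trials with two patients per arm and all risks equal to $1/2$. Then $n\Var\hat\theta=1$ while $\hat\sigma_*^2\to3/4$, so the nominal $95\%$ interval has limiting coverage near $91\%$.
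\end{ex}

\section{An exact framework for causal meta-analysis}\label{sec:exact}

\subsection{Assumptions}

Except in Proposition~\ref{prop:pooled}, all probabilities are conditional on the arm sizes.

\begin{as}[Binomial tables]\label{as:bin}
The counts $n_k(a,1)$ are independent, with laws $\mathrm{Bin}(n_k(a),\psi_k(a))$.
\end{as}
\begin{as}[Design]\label{as:design}
Every arm has at least two patients. The weights $\alpha_k\ge0$ sum to one and are either prescribed or functions of the arm sizes.
\end{as}

Assumption~\ref{as:bin} follows from consistency and within-trial randomization in the i.i.d.\ model of \citet{berenfeld}. It also allows sizes fixed by protocol. Assumption~\ref{as:design} covers uniform weights, weights chosen in advance to match a covariate profile, and the weights $n_k/n$. In the last case $P^*$ mixes the trial populations in the proportions actually enrolled. The unobserved weights $\PP(H=k)$ are treated in Section~\ref{sec:general}. Nothing is assumed about $K$ or about the risks.

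\subsection{A gamma formula for linear contrasts}\label{sec:linear}

Two summaries of each arm are needed: the unbiased variance estimator and the largest weight of a patient,
\[
\hat V_a=\sum_k\alpha_k^2\,\frac{\hat\psi_k(a)(1-\hat\psi_k(a))}{n_k(a)-1},\qquad
b_a=\max_k\frac{\alpha_k}{n_k(a)} .
\]
We put $\sigma_a^2=\E\hat V_a=\Var\hat\psi(a)$. For $c=(c_1,c_0)$, let
\[
\hat V(c)=c_1^2\hat V_1+c_0^2\hat V_0,\qquad b(c)=\max(|c_1|b_1,|c_0|b_0).
\]
Let $G_r$ be a gamma variable with shape $r$ and scale one. Let $q_\eps(r)$ and $z_\eps$ be the values exceeded with probability $\eps$ by $G_r$ and by a standard normal variable. Define
\begin{equation}\label{eq:Delta}
\Delta_\eps(V,b)=b\left\{q_\eps\Big(\frac V{b^2}+2\Big)-\frac V{b^2}\right\},\qquad \Delta_\eps(0,0)=0 .
\end{equation}
One may read $V/b^2$ as an effective number of events. The exact upper limit for a Poisson mean would have $1$ in place of $2$.

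\begin{thm}\label{thm:main}
Under Assumptions~\ref{as:bin} and~\ref{as:design}, for every $\eps\in(0,1/e]$ and every $c\ne0$,
\begin{equation}\label{eq:main}
\PP\Big(c\cdot(\hat\psi-\psi)\ge\Delta_\eps\big(\hat V(c),b(c)\big)\Big)\le\eps .
\end{equation}
Moreover, with $z=z_\eps$ and $\kappa_\eps=2+\sqrt2\,z+z^2/2$,
\begin{equation}\label{eq:length}
\Delta_\eps(V,b)\le z\sqrt{V+2b^2}+(2+z^2/2)\,b\le z\sqrt V+\kappa_\eps b .
\end{equation}
\end{thm}

Applying \eqref{eq:main} to $c$ and $-c$ gives two-sided intervals of level $1-2\eps$.

\begin{ex}
For the risk difference, take $c=(1,-1)$ and $b=\max(b_1,b_0)$. The interval $\hat\theta\pm\Delta_\eps(\hat V_1+\hat V_0,b)$ has coverage at least $1-2\eps$. In particular,
\[
\hat\theta\pm\Big(1.96\sqrt{\hat V_1+\hat V_0}+6.7\,b\Big)
\]
always has coverage at least $95\%$. With weights $n_k/n$ and balanced trials, $b=2/n$ for every $K$. For the risk ratio, retain the values $r$ such that
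\[
|\hat\psi(1)-r\hat\psi(0)|\le\Delta_\eps\big(\hat V_1+r^2\hat V_0,\max(b_1,rb_0)\big).
\]
This Fieller-type set also has coverage at least $1-2\eps$. Zero cells need no special treatment.
\end{ex}

\begin{rem}
The proof applies to any linear combination of independent binomial proportions, so negative weights are allowed if $b$ is computed from their absolute values. Arms with one patient are also allowed in \eqref{eq:main}, provided that each contributes $\alpha_k^2/4$ to $\hat V_a$.
\end{rem}

\subsection{General contrasts}\label{sec:general}

Let $\Phi$ be continuously differentiable on $(0,1)^2$, and suppose that $\psi\in(0,1)^2$. We apply Theorem~\ref{thm:main} along the gradient at each candidate point, after a preliminary localization in the manner of \citet{berger}. Fix $\delta\in(0,\eps)$. Let $\mathcal C$ be the set of values $\Phi(u)$, over $u=(u_1,u_0)\in(0,1)^2$ satisfying
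\begin{align}
|\hat\psi(a)-u_a|&\le\Delta_{\delta/2}(\hat V_a,b_a),\qquad a=0,1,\label{eq:box}\\
|\nabla\Phi(u)\cdot(\hat\psi-u)|&\le\Delta_{\eps-\delta}\big(\hat V(\nabla\Phi(u)),\,b(\nabla\Phi(u))\big).\label{eq:tangent}
\end{align}
The search is two-dimensional for every $K$.

We call $\Phi$ \emph{regular} if its partial derivatives do not vanish and the logarithms of their absolute values are Lipschitz functions of $(\operatorname{logit}u_1,\operatorname{logit}u_0)$. The risk difference, the risk ratio, the odds ratio and the logarithms of the last two are regular.

\begin{thm}\label{thm:general}
Let Assumptions~\ref{as:bin} and~\ref{as:design} hold, and let $\eps\le1/e$.
\begin{enumerate}
\item[(i)] For every design and all risks, $\PP(\theta\in\mathcal C)\ge1-2\eps$.
\item[(ii)] Let $\Phi$ be regular. Consider any sequence of designs, weights and risks along which $\delta\to0$ and $b_a\log(1/\delta)/\sigma_a\to0$ for $a=0,1$. Put $\sigma^2=\E\hat V(\nabla\Phi(\psi))$. Then
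\[
\frac{\hat\theta-\theta}{\sigma}\to\mathcal N(0,1),\qquad
\frac{\hat V(\nabla\Phi(\hat\psi))}{\sigma^2}\xrightarrow{\ \PP\ }1,\qquad
\sup_{x\in\mathcal C}|x-\hat\theta|\le(z_\eps+o_\PP(1))\,\sigma .
\]
\end{enumerate}
\end{thm}

A suitable $\delta$ exists whenever $b_a/\sigma_a\to0$, which says that no single patient matters. The risks may tend to zero, and $K$ may be as large as $n/4$. If the patient weights are all of order $1/n$ and the risks stay away from $0$ and $1$, one can take $\delta=\eps/n$.

\paragraph{Random trial sizes.}
For completeness we also treat the weights $\PP(H=k)$ in the i.i.d.\ model. Let $O_i=(H_i,A_i,Y_i)$ record trial, arm and outcome. For a vector $\pi=(\pi_{kay})$ of cell probabilities, with dots denoting sums, put
\[
\theta(\pi)=\Phi\Big(\sum_k\pi_{k\cdot\cdot}\frac{\pi_{k11}}{\pi_{k1\cdot}},\ \sum_k\pi_{k\cdot\cdot}\frac{\pi_{k01}}{\pi_{k0\cdot}}\Big),
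\qquad
\varphi_\pi(o)=\frac{\partial\theta}{\partial\pi_o}(\pi)-\pi\cdot\nabla\theta(\pi).
\]
We consider only vectors, including the true one, for which all $\pi_{ka\cdot}>0$ and both arguments of $\Phi$ lie in $(0,1)$. At the empirical frequencies $\hat\pi$ we recover $\hat\theta$. Let $\mathcal C_*$ collect the values $\theta(\pi)$ such that
\[
\|\hat\pi-\pi\|_\infty\le\sqrt{\frac{\log(4K/\delta)}{2n}},\qquad
\Big|\sum_i\varphi_\pi(O_i)\Big|\le\Delta_{\eps-\delta}\Big(\sum_i\varphi_\pi(O_i)^2,\|\varphi_\pi\|_\infty\Big).
\]

\begin{prop}\label{prop:pooled}
For all $n$ and $K$ and all $0<\delta<\eps\le1/e$, the set $\mathcal C_*$ has coverage at least $1-2\eps$. If $K$ and the law of the data are fixed, $\Phi$ is twice continuously differentiable and $\delta=\eps/(n+1)$, then $\sup_{x\in\mathcal C_*}\sqrt n\,|x-\hat\theta|\le z_\eps\sigma_*+o_\PP(1)$.
\end{prop}

Thus, for the estimand and in the regime of \citet{berenfeld}, exact coverage is free to first order. This last construction follows the usual pattern of \citet{berger} and requires a search over $\pi$. We make no claim on its length when $K$ grows.

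Appendix~\ref{app:exact} contains the proofs for this section.

\section{Comparing exact and classical intervals}\label{sec:comparing}

Throughout this section $\theta$ is the risk difference. We write $\hat V=\hat V_1+\hat V_0$, $\sigma^2=\sigma_1^2+\sigma_0^2$ and $b=\max(b_1,b_0)$.

\subsection{When the two nearly coincide}

By \eqref{eq:length} and Jensen's inequality, the exact interval has expected length at most $2z_\eps\sigma+2\kappa_\eps b$. The leading term is the length of the Wald interval computed with the true variance. It contains no contribution from the differences between trials.

\begin{ex}
Take $40$ equally weighted trials with $100$ patients per arm and about $80$ events in total, so that $b=1/4000$ and $\hat V\approx80b^2$. The $95\%$ Wald half-width is about $17.5\,b$, and \eqref{eq:length} bounds ours by about $21.7\,b$. Melding would move the centre of each confidence distribution outward by about $1/101\approx40\,b$, before any allowance for variance.
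\end{ex}

\subsection{The limits of any further improvement}

\begin{thm}\label{thm:optimal}
Let $\eps\in(0,1/e]$.
\begin{enumerate}
\item[(i)] Let $\Gamma:[0,\infty)\to[0,\infty)$ be nondecreasing. Suppose that $\PP(\hat\theta+b\,\Gamma(\hat V/b^2)<\theta)\le\eps$ for all designs and risks. Then $\Gamma(v)\ge q_\eps(v+1)-v$ for every integer $v\ge0$.
\item[(ii)] Fix a design satisfying Assumption~\ref{as:design}, and let $\hat L=\hat\theta-\Delta_\eps(\hat V,b)$. Let $L$ be any lower limit, possibly randomized, with $\PP(L>\theta)\le\eps$ for all risks. Then, for all risks,
\[
\E(\theta-\hat L)_+\le\E(\theta-L)_++C_\eps b,
\]
where $C_\eps$ depends only on $\eps$. The same holds for upper limits.
\end{enumerate}
\end{thm}

Our formula has $\Gamma(v)=q_\eps(v+2)-v$, so by (i) it wastes at most one pseudo-event. At $v=0$ and $\eps=0.025$, the necessary and the sufficient values are $3.69$ and $5.57$. As $v\to\infty$ both are equivalent to $z_\eps\sqrt v$. Part (ii) puts no restriction on the form of the competitor, which may even be tailored to the parameter value at which it is evaluated. The proof is in Appendix~\ref{app:comparing}.

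\section{Conclusion}

Inference in causal meta-analysis does not need large trials, frequent events or a bounded number of studies. For linear contrasts it suffices to use the unbiased variance estimator and the gamma formula \eqref{eq:Delta}. For other smooth contrasts a two-dimensional inversion gives the same coverage guarantee.

Two questions remain. We have not determined whether the shape parameter $V/b^2+2$ can be lowered to $V/b^2+1$, the bound of Theorem~\ref{thm:optimal}(i). For the unobserved weights $\PP(H=k)$, we have not obtained a closed formula with a correction independent of $K$.

\appendix
\section{Appendix to Section \ref{sec:exact}}\label{app:exact}

\subsection{Three lemmas}

Fix $\eps\in(0,1/e]$. Write $q=q_\eps$, $z=z_\eps>0$ and $h(v)=q(v+1)-v$.

\begin{lem}\label{lem:gamma}
The function $h$ is nondecreasing on $[0,\infty)$. For all $r>0$, $q(r)\le r+z\sqrt r+z^2/2$.
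\end{lem}

\begin{proof}
\citet{pinelis} proves that $r\mapsto\PP(G_r-r>c)$ is increasing on $(0,\infty)$ for each $c\ge0$. Taking $c=0$ gives $\PP(G_r>r)\ge1/e\ge\eps$ for $r\ge1$, hence $q(r)-r\ge0$. Taking $c=q(r)-r$ then gives $q(r')-r'\ge q(r)-r$ for $r'\ge r\ge1$. This is the first claim.

The second follows from a known comparison for the signed likelihood root \citep[see][]{harremoes}, which we recall. For $x=r(1+t)$, put $\rho(x)=\operatorname{sign}(t)\sqrt{2r(t-\log(1+t))}$. The density of $\rho(G_r)$ is proportional to $e^{-\rho^2/2}\rho/t$. The factor $\rho/t$ is decreasing, because
\[
\frac{t-\log(1+t)}{t^2}=\int_0^1\frac{u\,du}{1+ut}.
\]
So $\rho(G_r)$ is stochastically smaller than a standard normal variable, and $\rho(q(r))\le z$. Now take $y=z/\sqrt r$ and $t=y+y^2/2$. Since $\log(1+t)\le y$, we have $\rho(r(1+t))\ge z$. Hence $q(r)\le r(1+t)$.
\end{proof}

The next lemma modifies the usual Stein identity for the binomial law \citep{ehm}. Its point is that the unknown $p$ enters the right-hand side only through a convex combination.

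\begin{lem}\label{lem:binomial}
Let $X\sim\mathrm{Bin}(m,p)$ with $m\ge2$, and let $Q(x)=x(m-x)/(m-1)$. For every function $g$ on the integers,
\[
\E[(X-mp)g(X)]=\E\Big[Q(X)\big\{p\,(g(X+1)-g(X))+(1-p)(g(X)-g(X-1))\big\}\Big].
\]
Moreover, $|Q(x+1)-Q(x)|\le1$ for $0\le x<m$.
\end{lem}

\begin{proof}
Writing $X$ as a sum of Bernoulli variables shows that the left-hand side is $mp(1-p)\E[g(X'+1)-g(X')]$, where $X'\sim\mathrm{Bin}(m-1,p)$. Split $X'$ into $X''\sim\mathrm{Bin}(m-2,p)$ and one more Bernoulli variable. The left-hand side becomes
\[
mp(1-p)\,\E\big[p\,(g(X''+2)-g(X''+1))+(1-p)(g(X''+1)-g(X''))\big].
\]
The identity follows from $Q(x)\PP(X=x)=mp(1-p)\PP(X''+1=x)$. Finally, $Q(x+1)-Q(x)=(m-2x-1)/(m-1)$.
\end{proof}

Call $(w,d)$ an \emph{admissible step} at $(s,v)\in\R\times[0,\infty)$ if $0<|w|\le1$, $|d|\le|w|$ and $v+d\ge0$. The following lemma is the core of the argument.

\begin{lem}\label{lem:stein}
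On a finite probability space, let $S$, $V$ and finitely many triples $(\mu_l,w_l,d_l)$ be random variables. Suppose that $\mu_l\ge0$, that $\sum_l\mu_l=V$, and that $(w_l,d_l)$ is admissible at $(S,V)$ whenever $\mu_l>0$. Suppose also that, for every $f:\R\times[0,\infty)\to\R$,
\begin{equation}\label{eq:stein}
\E[Sf(S,V)]=\E\sum_{l:\,\mu_l>0}\mu_l\,\frac{f(S+w_l,V+d_l)-f(S,V)}{w_l}.
\end{equation}
Then $\PP\big(S\ge q(V+2)-V\big)\le\eps$.
\end{lem}

The test function below extends the solution of the Poisson Stein equation of \citet{chen}. We build it from the exponential functions used in empirical Bernstein inequalities \citep{fan,howard}.

\begin{proof}
Fix a point $x=(s,v)$ with $v>0$ and an admissible step $(w,d)$. Put $x'=(s',v')=(s+w,v+d)$ and
\[
\mathcal Lf=sf(x)-v\,\frac{f(x')-f(x)}{w}.
\]

\emph{Step 1: exponential functions.} For $t<1$, let $g(t)=-\log(1-t)-t\ge0$ and
\[
M_t(s,v)=e^{ts-vg(t)}=e^{t(s+v)}(1-t)^v .
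\]
Put $y=g'(t)=t/(1-t)>-1$, so that $e^{t+g(t)}=1+y$. We have $M_t(x')/M_t(x)=e^{tw-dg(t)}$. If $w>0$, then $d\ge-w$, and this ratio is at most $(1+y)^w\le1+wy$. If $w<0$, then $d\le-w$, and the ratio is at least $(1+y)^w\ge1+wy$. In both cases $(M_t(x')-M_t(x))/w\le yM_t(x)$. Therefore
\begin{equation}\label{eq:LM}
\mathcal LM_t\ge(s-vy)M_t(x)=\partial_tM_t(x).
\end{equation}

\emph{Step 2: two branches.} Define
\[
F_0=\eps\int_0^1M_t\,dt,\qquad F_1=(1-\eps)\int_{-\infty}^0M_t\,dt,\qquad f=\min(F_0,F_1).
\]
The function $F_0$ is always finite, and $F_1(s,v)$ is finite exactly when $s+v>0$. So $f$ is finite and nonnegative. We have $M_0=1$, and $M_t(x)\to0$ as $t\to-\infty$ if $s+v>0$. Integrating \eqref{eq:LM} gives
\begin{equation}\label{eq:branches}
\mathcal LF_0\ge-\eps,\qquad \mathcal LF_1\ge1-\eps,
\end{equation}
where the second inequality holds whenever $F_1$ is finite at both $x$ and $x'$. For $\lambda=s+v>0$, the substitution $u=\lambda(1-t)$ shows that
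\[
\frac{F_1(s,v)}{F_0(s,v)}=\frac{(1-\eps)\,\PP(G_{v+1}>\lambda)}{\eps\,\PP(G_{v+1}\le\lambda)} .
\]
Consequently
\[
R:=\{F_1\le F_0\}=\{(s,v):s\ge h(v)\}.
\]

\emph{Step 3: a pointwise inequality.} Let $R_+=\{(s,v):s\ge h(v+1)+1\}$, and note that $h(v+1)+1=q(v+2)-v$. We claim that
\begin{equation}\label{eq:pointwise}
\mathcal Lf\ge\one\{x\in R_+\}-\eps .
\end{equation}
If $x\in R_+$, then both $x$ and $x'$ lie in $R$. Indeed, $h$ is nondecreasing, $s'\ge s-1$ and $v'\le v+1$. In that case $\mathcal Lf=\mathcal LF_1\ge1-\eps$. It remains to show that $\mathcal Lf\ge-\eps$ always holds.

Suppose first that $w>0$. Choose $F\in\{F_0,F_1\}$ with $F(x)=f(x)$. Since $s'+v'\ge s+v$, the value $F(x')$ is finite. As $f(x')\le F(x')$, we get $\mathcal Lf\ge\mathcal LF\ge-\eps$ by \eqref{eq:branches}.

Suppose next that $w<0$. Then
\[
\mathcal Lf=\Big(s-\frac v{|w|}\Big)f(x)+\frac v{|w|}f(x').
\]
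If $s\ge v/|w|$, this is nonnegative. Otherwise choose $F\in\{F_0,F_1\}$ with $F(x')=f(x')$. Since $s+v\ge s'+v'$, the value $F(x)$ is finite. The coefficient of $f(x)$ is negative and $f(x)\le F(x)$, so again $\mathcal Lf\ge\mathcal LF\ge-\eps$. This proves \eqref{eq:pointwise}.

When $v=0$, the product $sf(s,0)$ equals $1-\eps$ on $R$ and $\eps(e^s-1)$ off $R$. Hence $sf(s,0)\ge\one\{(s,0)\in R_+\}-\eps$ as well.

\emph{Step 4: averaging.} Let $\mathcal L_l$ be the operator at $(S,V)$ with step $(w_l,d_l)$. Since $\sum_l\mu_l=V$, identity \eqref{eq:stein} and Step~3 give
\[
0=\E\Big[\one\{V>0\}\sum_{l:\,\mu_l>0}\frac{\mu_l}{V}\,\mathcal L_lf+\one\{V=0\}\,Sf(S,0)\Big]\ge\PP\big((S,V)\in R_+\big)-\eps .\qedhere
\]
\end{proof}

\subsection{Proofs of Section \ref{sec:linear}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Index the arms by $j=(k,a)$. Write $X_j\sim\mathrm{Bin}(m_j,p_j)$ for the counts and $Q_j$ for the function of Lemma~\ref{lem:binomial}. Put $\omega_j=c_a\alpha_k/(m_jb(c))\in[-1,1]$ and discard the arms with $\omega_j=0$. Then
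\[
S:=\frac{c\cdot(\hat\psi-\psi)}{b(c)}=\sum_j\omega_j(X_j-m_jp_j),\qquad
V:=\frac{\hat V(c)}{b(c)^2}=\sum_j\omega_j^2Q_j(X_j).
\]
Apply Lemma~\ref{lem:binomial} to $f(S,V)$ as a function of $X_j$, conditionally on the other counts. Multiply by $\omega_j$ and sum over $j$. This gives \eqref{eq:stein} with two triples for each arm:
\begin{align*}
\mu&=p_j\,\omega_j^2Q_j(X_j), & w&=\omega_j, & d&=\omega_j^2\{Q_j(X_j+1)-Q_j(X_j)\},\\
\mu&=(1-p_j)\,\omega_j^2Q_j(X_j), & w&=-\omega_j, & d&=\omega_j^2\{Q_j(X_j-1)-Q_j(X_j)\}.
\end{align*}
The weights $\mu$ sum to $V$. If $\mu>0$, then $0<X_j<m_j$. Thus $V+d$ is the value of $V$ at another possible data set, and is nonnegative. Also $|d|\le\omega_j^2\le|w|$. The steps are therefore admissible, and Lemma~\ref{lem:stein} gives \eqref{eq:main}. Inequality \eqref{eq:length} is Lemma~\ref{lem:gamma} with $r=V/b^2+2$.

For an arm with $m_j=1$, use $\E[(X_j-p_j)g(X_j)]=p_j(1-p_j)(g(1)-g(0))$. Such an arm contributes one triple, with $\mu=\omega_j^2p_j(1-p_j)$, $w=\omega_j(1-2X_j)$ and $d=0$. Since $\Delta_\eps(V,b)$ is nondecreasing in $V$, we may then replace $p_j(1-p_j)$ by $1/4$. This justifies the remark after the theorem.
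\end{proof}

\subsection{Proofs of Section \ref{sec:general}}

We first record a bound on the standard error. Because $Q_j$ is $1$-Lipschitz on $\{0,\dots,m_j\}$, we have $\Var Q_j(X_j)\le\Var X_j$. With $\sigma(c)^2=\E\hat V(c)$, this gives $\Var\hat V(c)\le b(c)^2\sigma(c)^2$. Using $|\sqrt{\hat V(c)}-\sigma(c)|\le|\hat V(c)-\sigma(c)^2|/\sigma(c)$, we obtain
\begin{equation}\label{eq:se}
\E\Big|\sqrt{\hat V(c)}-\sigma(c)\Big|\le b(c).
\end{equation}
The bound is trivial if $\sigma(c)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) At $u=\psi$ the vector $\nabla\Phi(u)$ is nonrandom. By Theorem~\ref{thm:main}, conditions \eqref{eq:box} and \eqref{eq:tangent} fail there with total probability at most $4(\delta/2)+2(\eps-\delta)=2\eps$.

(ii) Put $\ell=\log(1/\delta)$ and $\eta=\max_ab_a/\sigma_a$, so that $\eta\ell\to0$. Put $(v_1,v_0)=\nabla\Phi(\psi)$. By \eqref{eq:se}, $\hat V_a/\sigma_a^2\to1$ in probability. By \eqref{eq:length} and $z_{\delta/2}=O(\sqrt\ell)$, all points of the rectangle \eqref{eq:box} satisfy $|u_a-\psi(a)|=O_\PP(\sigma_a\sqrt\ell)$, uniformly. Concavity of $p(1-p)$ gives
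\[
\sigma_a^2\le b_a\sum_k\alpha_k\psi_k(a)(1-\psi_k(a))\le b_a\psi(a)(1-\psi(a)).
\]
Hence $|u_a-\psi(a)|/\{\psi(a)(1-\psi(a))\}=O_\PP(\eta\sqrt\ell)=o_\PP(1)$. It follows that the logits of $u_a$ and $\psi(a)$ differ by $O_\PP(\eta\sqrt\ell)$. By regularity,
\[
\partial_a\Phi(u)=v_a\{1+O_\PP(\eta\sqrt\ell)\},
\]
uniformly on the convex hull of $\psi$ and the rectangle. This proves consistency of the variance estimator. The mean value theorem now gives, uniformly on the same set,
\[
\hat\theta-\Phi(u)=\nabla\Phi(u)\cdot(\hat\psi-u)+O_\PP(\eta\ell\sigma),
\]
and the remainder is $o_\PP(\sigma)$. At $u=\psi$, the linear term is a sum of independent centred variables bounded by $\eta\sigma$, with variance $\sigma^2$. Lindeberg's theorem gives the normal limit. If $u$ also satisfies \eqref{eq:tangent}, then by \eqref{eq:length} the linear term is at most $z_{\eps-\delta}\,\sigma(1+o_\PP(1))+O_\PP(\eta\sigma)$ in absolute value. This proves the last claim.
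\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pooled}]
At the true $\pi$, the first condition fails with probability at most $2\delta$, by Hoeffding's inequality for each of the $4K$ cells. The second condition is trivial if $\varphi_\pi=0$. Otherwise the variables $\xi_i=\varphi_\pi(O_i)/\|\varphi_\pi\|_\infty$ are independent and centred, with values in $[-1,1]$. Put $S=\sum_i\xi_i$ and $V=\sum_i\xi_i^2$. Independence gives $\E[\xi_if(S-\xi_i,V-\xi_i^2)]=0$, so \eqref{eq:stein} holds with the triples $(\xi_i^2,-\xi_i,-\xi_i^2)$. Applying Lemma~\ref{lem:stein} to $\xi_i$ and to $-\xi_i$ bounds the probability that the second condition fails by $2(\eps-\delta)$.

For the length, all candidates lie within $O_\PP(\sqrt{\log n/n})$ of the true vector, near which $\theta(\cdot)$ is twice continuously differentiable. Uniformly over the candidates,
\[
\frac1n\sum_i\varphi_\pi(O_i)=\nabla\theta(\pi)\cdot(\hat\pi-\pi)=\hat\theta-\theta(\pi)+O_\PP\Big(\frac{\log n}{n}\Big).
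\]
Also uniformly, $\|\varphi_\pi\|_\infty=O_\PP(1)$, and $n^{-1}\sum_i\varphi_\pi(O_i)^2$ converges in probability to the delta-method variance $\sigma_*^2$. The claim follows from \eqref{eq:length}.
\end{proof}

\section{Appendix to Section \ref{sec:comparing}}\label{app:comparing}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
(i) Take one trial with $m$ patients per arm, control risk $0$ and treated risk $\lambda/m$. Let $X$ be the number of events. Then $b=1/m$ and $\hat V/b^2=X(m-X)/(m-1)\le X$. If $\lambda>v+\Gamma(v)$, the upper limit is below $\theta$ whenever $X\le v$. Hence $\PP(X\le v)\le\eps$. As $m\to\infty$, this probability tends to $\PP(\mathrm{Poisson}(\lambda)\le v)=\PP(G_{v+1}>\lambda)$. So $\lambda\ge q_\eps(v+1)$ for every $\lambda>v+\Gamma(v)$, as required.

(ii) Below, $C$ denotes constants that depend only on $\eps$, and $\phi$ is the standard normal density. Put $z=z_\eps$ and $D=\hat\theta-\theta$. By \eqref{eq:length} and \eqref{eq:se},
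\begin{equation}\label{eq:upper}
\E(\theta-\hat L)_+\le\E(z\sigma-D)_++(z+\kappa_\eps)b .
\end{equation}
If $\sigma\le b/(z\phi(z))$, the right-hand side is at most $Cb$ and we are done. Assume the contrary.

For $t\ge0$, define $\PP_t$ by $d\PP_t/d\PP\propto e^{-tD}$. This is again a product of binomial laws with the same sizes. Its risk difference is $\theta-x(t)$, where $x(t)=-\E_tD$. Let $\sigma_t^2=\Var_tD=x'(t)$. Under $\PP_t$, the variable $D+x(t)$ is a sum of independent centred patient-level terms bounded by $b$. Their absolute third moments therefore sum to at most $b\sigma_t^2$. Since $-d\sigma_t^2/dt$ is the third cumulant of $D$, we get $|d\sigma_t^2/dt|\le b\,x'(t)$, and hence
\[
\sigma_t^2\ge\sigma^2-b\,x(t).
\]
It follows that $x(t)$ takes every value $x$ in $[0,x_0]$, where $x_0=\sigma^2/(2b)$. On this range $\sigma_t\ge\sigma/\sqrt2$ and $\sigma_t\ge\sigma-bx/\sigma$.

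Fix such an $x>0$ and the corresponding $t$. The number $y=z-b/(\sigma_t\phi(z))$ lies in $[-z,z]$, so a standard normal variable exceeds it with probability at least $\eps+b/\sigma_t$. The Berry--Esseen inequality for independent summands holds with constant $1$. It gives
\[
\PP_t(D+x>\sigma_ty)\ge\eps\ge\PP_t(L>\theta-x),
\]
where the last step is the validity of $L$ under $\PP_t$. The likelihood ratio $d\PP/d\PP_t$ is increasing in $D$. By the Neyman--Pearson lemma, $\PP(L>\theta-x)\le\PP(D+x>\sigma_ty)$. Put $W=z\sigma-b/\phi(z)-D$ and $\rho=1+zb/\sigma$. Using $\sigma_t\ge\sigma-bx/\sigma$, we conclude that
\[
\PP(\theta-L\ge x)\ge\PP(W\ge\rho x),\qquad 0<x\le x_0 .
\]
Integrate over $x$ and use $\min(u,x_0)\ge u-u^2/(4x_0)$:
\[
\E(\theta-L)_+\ge\E\min(W_+/\rho,\,x_0)\ge\E W_+-\frac{zb}{\sigma}\,\E W_+-\frac{b}{2\sigma^2}\,\E W^2 .
\]
As $\E W^2\le C\sigma^2$, the right-hand side is at least $\E(z\sigma-D)_+-Cb$. Comparison with \eqref{eq:upper} proves the claim. Exchanging the two arms gives the statement for upper limits.
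\end{proof}

\end{document}
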